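\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,xspace}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\defin}[1]{\textbf{\emph{\boldmath #1}}}
\newcommand{\Eloise}{\'Elo\"ise\xspace}
\newcommand{\Abelard}{Ab\'elard\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\LC}[1]{\mathbb{L}^{\mathrm{Count}}_{#1}}
\newcommand{\LF}[1]{\mathbb{L}^{\mathrm{Fin}}_{#1}}
\newcommand{\SC}{\mathbb{S}^{\mathrm{Count}}}
\newcommand{\SF}{\mathbb{S}^{\mathrm{Fin}}}
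\renewcommand{\epsilon}{\varepsilon}

\title{Counting Runs of Parity Automata Using Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nondeterministic parity automata on infinite words whose runs have to be built on the fly, as the input is revealed. Such an automaton is history-deterministic if a single run built in this way is enough to accept each word of its language. Following Hazard and Kuperberg, we allow several simultaneous runs and consider two criteria:
\begin{enumerate}[(i)]
\item finitely many runs are enough (the automaton is \emph{explorable});
\item countably many runs are enough (the automaton is \emph{$\omega$-explorable}).
\end{enumerate}
Their decidability was left open by Hazard, Idir and Kuperberg, already for three colours in case~(i) and for B\"uchi automata in case~(ii). For each criterion we give an equivalent $\omega$-regular game on a finite arena, and we deduce that both are decidable, in exponential space, for all parity automata. In case~(ii) we also show that the countably many runs can be replaced by finitely many finite-state machines that are allowed finitely many mistakes.
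\end{abstract}

\section{Introduction}

A nondeterministic automaton may base its choices on the whole of its input. This is a problem when the input is an infinite word that arrives one letter at a time, as in Church's synthesis problem, and the classical solution of B\"uchi and Landweber~\cite{BL69} starts from a deterministic automaton for this reason. Henzinger and Piterman~\cite{HP06} observed that less is needed: it is enough that the choices can be made from the letters read so far. Automata with this property are called \emph{history-deterministic}, or good-for-games. Games in which the players move a few tokens on the automaton have become the main tool for studying them~\cite{BK18,KM19}. In particular, Lehtinen and Prakash~\cite{LP25} used such games to recognise history-deterministic parity automata in polynomial time when the number of colours is fixed.

A way of making the choices on the fly, which we call a \emph{resolver}, is a labelling of the tree of all finite words by states that respects the transitions. Each branch of this tree is an input word and carries a run over that word. An automaton is history-deterministic when one resolver is accepting on every branch that belongs to the language. It is natural to relax this by asking \emph{how many} resolvers are needed for each such branch to be accepting in at least one of them. Hazard and Kuperberg~\cite{HK23} call the automaton \emph{explorable} if finitely many suffice, and \emph{$\omega$-explorable} if countably many suffice. For a fixed number of resolvers the question can be written in monadic second-order logic (MSO) over the tree, so it is decidable~\cite{Rab69}. This does not deal with an unknown finite number, nor with a countable family. The cardinality quantifiers of~\cite{BKR10} do not apply directly either: they count the objects that satisfy a formula, whereas we ask for the size of a smallest cover.

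The closest earlier work is~\cite{HK23} and its extended version by Hazard, Idir and Kuperberg~\cite{HIK24}. Building on the solution of the population control problem by Bertrand, Dewaskar, Genest, Gimbert and Godbole~\cite{BDGGG19}, they prove that explorability is \textsc{ExpTime}-complete on finite words and for parity automata up to index $[0,2]$ (in the max-parity convention). They also prove that $\omega$-explorability is \textsc{ExpTime}-complete for safety and co-B\"uchi automata. They leave open the decidability of explorability for index $[1,3]$ and of $\omega$-explorability for B\"uchi automata, and hence of both problems for parity automata in general. We know of no later solution.

Our starting point is the way in which Carayol, Haddad and Serre~\cite{CHS15} count the branches in a run of a tree automaton. They replace a cardinality constraint by a game in which a player describes the set to be counted while the play goes on. In their game for countability, \Eloise marks nodes, and a branch of the set may meet only finitely many marks. Such a branch is identified by its last marked node, so there are only countably many of them. In another of their games she commits, after some time, to the even colour that will witness acceptance. We use both devices to count resolvers. \Eloise follows runs, each committed to an even colour, and she may make a run jump to another reachable state. A run counts only if it jumps finitely often, and the node of its last jump then identifies a resolver.

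Our main contribution is to prove that explorability and $\omega$-explorability are decidable for all parity automata, in exponential space (Theorems~\ref{thm:count-dec} and~\ref{thm:fin-dec}). We do not close the gap with the \textsc{ExpTime} lower bounds. We also obtain a finite-state normal form for $\omega$-explorability, and decidability results for population control with parity objectives and for Church synthesis with several strategies.

The new difficulty, compared with~\cite{CHS15}, is that one run is not enough. \Eloise keeps a \emph{list} of runs, in order of importance, and no bound on its length is known in advance. For each length we get a parity game, so her opponent \Abelard, who chooses the letters, can play positionally. If he wins for all lengths, the dual Ramsey theorem of Graham and Rothschild~\cite{GR71} gives him a strategy that only looks at the order in which the entries of the list \emph{first occur}. There are finitely many such strategies, and we show that their correctness is an $\omega$-regular question. Three further ideas are borrowed. The order on the list is a variant of the latest appearance record~\cite{GH82}. Ramsey theorems are used to make a function depend only on an order type in, e.g.,~\cite{NS95,BPT13}. Finally, replacing a condition about bounds by an $\omega$-regular one that is exact for finite-state behaviours is a method found in~\cite{Boj15,BDGGG19,EFK22}.

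Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:def} defines the two problems. Section~\ref{sec:tools} contains the combinatorial tools common to both. Section~\ref{sec:count} then treats countable families of resolvers, and Section~\ref{sec:fin} finite ones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Lists}

We write $[n]$ for $\{1,\dots,n\}$, $\epsilon$ for the empty word, and $\alpha_{<t}$ for the prefix of length $t$ of an infinite word $\alpha$. ``For almost all $t$'' means for all but finitely many $t\in\mathbb N$.

A \defin{list} over a set $X$ is a non-empty finite word $w=w[1]\cdots w[n]$, which we also view as a map $[n]\to X$. The \defin{skeleton} $\sk(w)$ of a word $w$ is obtained by keeping only the first occurrence of each letter; for instance $\sk(bbabca)=bac$. By ``a skeleton'' we mean a list without repeated letters. The skeleton of a prefix of $w$ is a prefix of $\sk(w)$, and for every map $h$ applied letter by letter we have
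\begin{equation}\label{eq:sk}
\sk(h(w))=\sk(h(\sk(w))).
\end{equation}

A surjection $f:[N]\to[n]$ is \defin{rigid} if $\min f^{-1}(1)<\dots<\min f^{-1}(n)$. Rigid surjections are closed under composition. If $w$ has length $n$, then $w\circ f$ is a list of length $N$ with the same skeleton as $w$. Moreover every list $w$ is of the form $\sk(w)\circ g$ for a rigid surjection $g$.

\subsection{Parity Automata}

A \defin{parity automaton} is a tuple $\A=\langle\Sigma,Q,I,\Delta,\col\rangle$, where $\Sigma$ is a finite alphabet, $Q$ a finite set of states, $I\subseteq Q$ a non-empty set of initial states, $\Delta\subseteq Q\times\Sigma\times Q$ the transition relation and $\col:Q\to\mathbb N$ the colouring. We let $\Delta_a=\{(q,q')\mid(q,a,q')\in\Delta\}$. Automata are assumed to be complete: every state has a successor in every $\Delta_a$.

A \defin{run} over $\alpha=a_0a_1\cdots$ is a sequence $q_0q_1\cdots$ with $q_0\in I$ and $(q_t,q_{t+1})\in\Delta_{a_t}$ for all $t$. It is \defin{accepting} if $\liminf_t\col(q_t)$ is even, and $L(\A)$ is the set of words that have an accepting run. For $u\in\Sigma^*$, we let $R(u)$ be the set of states reachable from $I$ by reading $u$. Automata with colours on transitions are covered too, by storing the last colour in the state.

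We use the following classical facts (see~\cite{GTW02}). The MSO-definable languages of infinite words are the $\omega$-regular ones, and a non-empty $\omega$-regular language contains an ultimately periodic word. A parity automaton can be turned into an equivalent deterministic one with exponentially many states and polynomially many colours~\cite{Pit07}. B\"uchi automata can be complemented with an exponential blow-up, and their inclusion problem is in \textsc{PSpace}~\cite{SVW87}.

\subsection{Games}

Our games are played by \Eloise and \Abelard, with perfect information, on finite arenas. First \Eloise chooses an initial position. Then, in each round, \Abelard chooses a letter of $\Sigma$ and \Eloise answers with a move that leads to a new position. A strategy of \Eloise thus gives a position for each word $u\in\Sigma^*$ played by \Abelard. A strategy is \defin{positional} if it depends only on the current position and, for \Eloise, on the letter just played. We write a play as the infinite word of its rounds, where a round records the two positions and the two moves.

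In a \defin{parity game} each round has a colour, and \Eloise wins if the least colour that occurs infinitely often is even. Colours on rounds reduce to colours on vertices by subdividing edges.

\begin{theorem}[\cite{EJ91,Zie98}]\label{thm:pos}
In a parity game, one of the players has a positional winning strategy.
\end{theorem}

\section{Automata with Cardinality Constraints on Resolvers}\label{sec:def}

A \defin{resolver} of $\A$ is a map $r:\Sigma^*\to Q$ such that $r(\epsilon)\in I$ and $(r(u),r(ua))\in\Delta_a$ for all $u\in\Sigma^*$ and $a\in\Sigma$. It \defin{accepts} $\alpha$ if the run $(r(\alpha_{<t}))_{t\geq0}$ is accepting. A family of resolvers \defin{covers} a language if every word of the language is accepted by some member of the family. We study the following two criteria.
\begin{itemize}
\item $\A$ is \defin{explorable} if $L(\A)$ is covered by finitely many resolvers.
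\item $\A$ is \defin{$\omega$-explorable} if $L(\A)$ is covered by countably many resolvers.
\end{itemize}
In~\cite{HK23,HIK24} these notions are defined by a game in which one player chooses letters and the other moves tokens along transitions. A strategy for the second player is the same thing as one resolver per token, so the definitions agree.

\begin{example}
Consider the usual B\"uchi automaton for $\{a,b\}^*a^\omega$. It waits, then guesses that only $a$'s remain, and falls into a rejecting sink if it reads a $b$ afterwards. It is $\omega$-explorable: take one resolver for each time of guessing. It is not explorable. Indeed, given finitely many resolvers, we can play $a$'s until one of them guesses, then play $b$, and repeat; we end up with a word of the language on which they all fail.

Consider now an automaton that must guess the next letter at each step, and that falls into a rejecting sink after a wrong guess. It accepts every word, but a diagonal argument shows that it is not $\omega$-explorable.
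\end{example}

It is convenient to have to cover all words, rather than those of the language.

\begin{lemma}\label{lem:all}
From a parity automaton $\A$ one can compute a parity automaton $\B$ such that $\A$ is explorable (resp.\ $\omega$-explorable) if and only if $\Sigma^\omega$ is covered by finitely (resp.\ countably) many resolvers of $\B$. In terms of the size of $\A$, the automaton $\B$ has exponential size, while its colours and the cardinalities of its sets $R(u)$ are polynomially bounded.
\end{lemma}

\begin{proof}
Renumber the colours of $\A$ so that they are at most $|Q|+1$. Let $\D$ be a deterministic parity automaton for the complement of $L(\A)$, and let $\B$ be the disjoint union of $\A$ and $\D$. The resolvers of $\B$ are those of $\A$ together with the unique resolver of $\D$, and the latter accepts exactly the words outside $L(\A)$. Each set $R(u)$ contains exactly one state of $\D$.
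\end{proof}

\section{Skeletons of Lists}\label{sec:tools}

We will replace long lists by their skeletons. This section provides the tools for going from lists to skeletons and back.

\subsection{Colouring and Gluing Lists}

We recall the dual Ramsey theorem, in its formulation with rigid surjections.

\begin{theorem}[\cite{GR71}]\label{thm:GR}
For all $1\leq\ell\leq n$ and every finite set $C$ there is $N\geq n$ with the following property. For every colouring by $C$ of the rigid surjections $[N]\to[\ell]$, there is a rigid surjection $f:[N]\to[n]$ such that all the maps $g\circ f$, for $g:[n]\to[\ell]$ a rigid surjection, have the same colour.
\end{theorem}

\begin{lemma}\label{lem:ramsey}
Let $X$, $Y$ and $C$ be non-empty finite sets and let $n\geq1$.
\begin{enumerate}[(i)]
\item There is $K$ such that for every $\chi:X^K\to C$ there is a rigid surjection $f:[K]\to[n]$ for which $\chi(w\circ f)$, for $w\in X^n$, depends only on $\sk(w)$.
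\item There are $N$ and $K$ such that for every $\chi:Y^N\times X^K\to C$ there are rigid surjections $f:[N]\to[n]$ and $g:[K]\to[n]$ for which $\chi(s\circ f,w\circ g)$, for $s\in Y^n$ and $w\in X^n$, depends only on $\sk(s)$ and $\sk(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $n_0=n$. For $\ell=1,\dots,n$, let $n_\ell$ be given by Theorem~\ref{thm:GR} for $\ell$, $n_{\ell-1}$ and the set of all maps $X^\ell\to C$. Let $K=n_n$. We choose rigid surjections $f_\ell:[n_\ell]\to[n_{\ell-1}]$ for $\ell=n,\dots,1$ in this order. At step $\ell$, we colour a rigid surjection $h:[n_\ell]\to[\ell]$ by the map
\[
O\in X^\ell\ \longmapsto\ \chi(O\circ h\circ f_{\ell+1}\circ\dots\circ f_n),
\]
and we take $f_\ell$ as in the theorem. Let $f=f_1\circ\dots\circ f_n$. If $w\in X^n$ has a skeleton $O$ of length $\ell$, write $w=O\circ g$ with $g$ rigid. Then $g\circ f_1\circ\dots\circ f_{\ell-1}$ is a rigid surjection $[n_{\ell-1}]\to[\ell]$. By the choice of $f_\ell$, the value $\chi(w\circ f)$ does not depend on $g$.

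(ii) Take $K$ from (i) for $X$ and the set of maps $Y^n\to C$. Then take $N$ from (i) for $Y$ and the set of maps $X^K\to C$. Apply (i) to the colouring $s\mapsto\chi(s,\cdot)$ of $Y^N$ to get $f$, and then to the colouring $w\mapsto(\chi(s\circ f,w))_{s\in Y^n}$ of $X^K$ to get $g$. If $\sk(s)=\sk(s')$ and $\sk(w)=\sk(w')$, then $\chi(s\circ f,w\circ g)=\chi(s'\circ f,w\circ g)=\chi(s'\circ f,w'\circ g)$.
\end{proof}

\begin{lemma}\label{lem:glue}
If two lists $v$ and $w$ have the same skeleton, then $v\circ f=w\circ g$ for some rigid surjections $f$ and $g$ with a common domain.
\end{lemma}

\begin{proof}
We build a sequence of pairs $(i,j)$ with $v[i]=w[j]$. At each stage the first components used so far form a set $[k]$ and the second components form a set $[\ell]$; initially $k=\ell=0$. Hence $v[1]\cdots v[k]$ and $w[1]\cdots w[\ell]$ contain the same letters, which we call old.

If $v[k+1]$ exists and is old, we append a pair $(k+1,j)$ with $j\leq\ell$. If $w[\ell+1]$ exists and is old, we proceed symmetrically. Suppose that neither case applies and that one of the lists is not exhausted. Then the common skeleton has a letter that is not old, so neither list is exhausted. Both $v[k+1]$ and $w[\ell+1]$ are the first such letter, and we append $(k+1,\ell+1)$. When both lists are exhausted, the two projections of the sequence are the required $f$ and $g$.
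\end{proof}

\subsection{Ranked Graphs and Closed Cuts}

Suppose that finitely many tokens move in a graph, and that at each time we only see the skeleton of the list of their positions. We want to recover from these skeletons what the tokens can have done.

A \defin{ranked graph} over a finite set $X$ is a sequence $\Gamma=(O_t,E_t)_{t\geq0}$, where each $O_t$ is a skeleton over $X$ and $E_t\subseteq X\times X$. A \defin{thread} is a sequence $\pi=(\pi(t))_{t\geq t_0}$, for some $t_0$, such that $\pi(t)$ occurs in $O_t$ and $(\pi(t),\pi(t+1))\in E_t$ for all $t\geq t_0$. Its \defin{rank} $\rk_t(\pi)$ at time $t$ is the index $i$ with $O_t[i]=\pi(t)$.

A finite, possibly empty, sequence of threads $\pi_1,\dots,\pi_m$ is \defin{aligned} if $\sk(\pi_1(t)\cdots\pi_m(t))$ is a prefix of $O_t$ for almost all $t$. Equivalently, with the convention $\max\emptyset=0$, for almost all $t$ we have
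\begin{equation}\label{eq:aligned}
\rk_t(\pi_i)\leq1+\max_{j<i}\rk_t(\pi_j)\qquad\text{for all }i\in[m].
\end{equation}

A \defin{cut} is a sequence $c=(c_t)_{t\geq0}$ with $0\leq c_t\leq|O_t|$. A thread $\pi$ is \defin{below} $c$ if $\rk_t(\pi)\leq c_t$ for almost all $t$, and below $c+1$ if $\rk_t(\pi)\leq c_t+1$ for almost all $t$. The cut $c$ is \defin{closed} if every thread below $c+1$ is below $c$. An aligned sequence \defin{attains} $c$ if $c_t=\max_i\rk_t(\pi_i)$ for almost all $t$.

Closed cuts are obstacles that no aligned sequence can cross. In the ultimately periodic case they are the only obstacles.

\begin{lemma}\label{lem:cuts}
Let $\Gamma$ be a ranked graph.
\begin{enumerate}[(i)]
\item Every thread of an aligned sequence is below every closed cut.
\item If $\Gamma$ is ultimately periodic, then some aligned sequence attains a closed cut.
\end{enumerate}
\end{lemma}

\begin{proof}
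(i) Let $c$ be closed. If $\pi_1,\dots,\pi_{i-1}$ are below $c$, then $\pi_i$ is below $c+1$ by~\eqref{eq:aligned}, hence below $c$. We conclude by induction on $i$.

(ii) Let $p$ be a period of $\Gamma$. Consider the cuts that are ultimately $p$-periodic and attained by some aligned sequence. The zero cut is one of them, being attained by the empty sequence. Choose such a cut $c$ for which the eventual value of $c_t+\dots+c_{t+p-1}$ is maximal, and let $\pi_1,\dots,\pi_m$ attain it.

Assume that $c$ is not closed. Then some thread $\pi$ is below $c+1$ and has $\rk_t(\pi)=c_t+1$ for infinitely many $t$. Choose $t_0$ such that, from $t_0$ on, $\Gamma$ and $c$ are $p$-periodic and $\rk_t(\pi)\leq c_t+1$. By the pigeonhole principle there are $t_1\geq t_0$ and $\ell\geq1$ such that $\rk_{t_1}(\pi)=c_{t_1}+1$ and $\pi(t_1)=\pi(t_1+\ell p)$. Repeating the segment of $\pi$ between these two times gives a thread of period $\ell p$. Its shifts by $0,p,\dots,(\ell-1)p$ are $\ell$ threads below $c+1$.

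Append these threads to $\pi_1,\dots,\pi_m$. The new sequence is aligned, by~\eqref{eq:aligned}. It attains a cut $c'\geq c$, which is ultimately $p$-periodic because a shift by $p$ ultimately permutes the new threads. Moreover $c'_t=c_t+1$ for almost all $t\equiv t_1\pmod p$. This contradicts the choice of $c$.
\end{proof}

\section{The Case of Countably Many Resolvers}\label{sec:count}

For this section and the next one, we fix a parity automaton $\B=\langle\Sigma,Q,I,\Delta,\col\rangle$ and ask how many of its resolvers are needed to cover $\Sigma^\omega$. Both sections follow the same plan. We define a family of \emph{list games}, in which a win of \Eloise yields resolvers. We then define a single \emph{skeleton game}, which she wins when the resolvers exist. Finally we show that she cannot win the skeleton game without winning some list game.

A \defin{candidate} is a pair $(q,k)$ where $q\in Q$ and $k$ is an even number with $0\leq k\leq\col(q)$. It is \defin{final} if $k=\col(q)$. Let $X$ be the set of candidates. A run $q_0q_1\cdots$ is accepting if and only if, for some $k$, the pair $(q_t,k)$ is a candidate for almost all $t$ and is final for infinitely many $t$. For $T\subseteq Q\times Q$, we write $(q,k)\to_T(q',k')$ if $k=k'$ and $(q,q')\in T$. A list of candidates is \defin{on} a set of states if all its states belong to this set.

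\subsection{The List Games $\LC{K}$}

Let $K\geq1$. A position of $\LC{K}$ is a pair $(R,w)$, where $R\subseteq Q$ and $w\in X^K$ is a list on $R$. \Eloise starts by choosing a position $(I,w_0)$. In round $t$, from $(R_t,w_t)$, \Abelard chooses a letter $a_t$. The set $R_{t+1}$ consists of the $\Delta_{a_t}$-successors of $R_t$, and \Eloise chooses \emph{any} list $w_{t+1}\in X^K$ on $R_{t+1}$. Thus $R_t=R(a_0\cdots a_{t-1})$.

The index $i\in[K]$ is \defin{continued} in round $t$ if $w_t[i]\to_{\Delta_{a_t}}w_{t+1}[i]$. Otherwise we think of it as having jumped. \Eloise wins the play if there is $i\in[K]$ such that
\begin{equation}\label{eq:win}
\text{all of $1,\dots,i$ are continued in almost every round, and $w_t[i]$ is final for infinitely many $t$.}
\end{equation}

\begin{lemma}\label{lem:parity}
The existence of an index satisfying~\eqref{eq:win} is a parity condition on the rounds.
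\end{lemma}

\begin{proof}
In round $t$, let $j$ be the least index that is not continued, with $j=K+1$ if there is none. If $w_{t+1}[i]$ is final for some $i<j$, give the round the colour $2i$ for the least such $i$. Otherwise give it the colour $2j-1$. In both cases the colour is at most $2j-1$.

If $i$ satisfies~\eqref{eq:win}, then $j>i$ in almost every round. So almost all odd colours exceed $2i$, while infinitely many colours are at most $2i$, and the least recurring colour is even. Conversely, suppose that the least recurring colour is $2i$. Then $j>i$ in almost every round and $w_{t+1}[i]$ is final infinitely often.
\end{proof}

The next proof is the counting argument of~\cite{CHS15}, with the last jump in the role of the last marked node.

\begin{proposition}\label{prop:count-sound}
If \Eloise wins $\LC{K}$ for some $K$, then countably many resolvers cover $\Sigma^\omega$.
\end{proposition}

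\begin{proof}
Fix a winning strategy, and let $h_i(u)\in R(u)$ be the state of the $i$-th candidate in the list that she plays after $u$. For each $u\in\Sigma^*$ and $i\in[K]$ we define a resolver $r_{u,i}$. On the prefixes of $u$, it follows a run that ends in $h_i(u)$. On a word $va$, where $u$ is a prefix of $v$, it takes the value $h_i(va)$ provided that $(r_{u,i}(v),h_i(va))\in\Delta_a$. In all other cases it takes any available transition. This is a countable family.

Let $\alpha\in\Sigma^\omega$, and let $i$ satisfy~\eqref{eq:win} in the play on $\alpha$. Let $u$ be a prefix of $\alpha$ after which $i$ is always continued. From $u$ on, $r_{u,i}$ coincides with $h_i$ along $\alpha$, and the second component of the $i$-th candidate is constant. This candidate is final infinitely often, so $r_{u,i}$ accepts $\alpha$.
\end{proof}

\subsection{The Skeleton Game $\SC$}

The game $\SC$ is played like $\LC{K}$, except that \Eloise now chooses a skeleton $O_t$ of candidates on $R_t$, of any length. Its arena is finite. A play defines a ranked graph $(O_t,E_t)_{t\geq0}$ over $X$, where $E_t$ is the relation $\to_{\Delta_{a_t}}$. A thread of this graph is \defin{good} if it is final infinitely often. \Eloise wins the play if
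\begin{equation}\label{eq:good}
\text{below every closed cut there is a good thread.}
\end{equation}
Cuts and threads can be coded by finitely many sets of positions. Hence~\eqref{eq:good} is an MSO property of the play, and the winning condition is $\omega$-regular.

\begin{proposition}\label{prop:count-complete}
If countably many resolvers cover $\Sigma^\omega$, then \Eloise wins $\SC$.
\end{proposition}

\begin{proof}
Let $(r_m,k_m)_{m\geq0}$ enumerate, possibly with repetitions, all pairs made of a resolver of the family and an even number, with $k_0=0$. Say that $m$ is \emph{valid} at $u$ if $(r_m(u),k_m)$ is a candidate. Note that $0$ is always valid.

\Eloise maintains a queue of valid numbers. At $\epsilon$ the queue contains only $0$. To pass from $u$ to $ua$, she deletes the numbers that are not valid at $ua$. Then she appends, in increasing order, the numbers $m\leq|ua|$ that are valid at $ua$ and are not already in the queue. After $u$, she plays the skeleton of the list of candidates $(r_m(u),k_m)$, where $m$ ranges over the queue. This is legal because $r_m(u)\in R(u)$.

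Let \Abelard play $\alpha$. Choose $m$ such that $r_m$ accepts $\alpha$ and $k_m$ is the least recurring colour of its run. From some time on, $m$ is valid and stays in the queue. Numbers can then leave the part of the queue that is ahead of $m$, but none can enter it. So the queue eventually has a constant prefix $m_1,\dots,m_\ell$ with $m_\ell=m$. The sequences $\pi_j(t)=(r_{m_j}(\alpha_{<t}),k_{m_j})$, for $j\in[\ell]$ and large $t$, are threads. They are aligned, since they form a prefix of a list whose skeleton is $O_t$. The thread $\pi_\ell$ is good, and it is below every closed cut by Lemma~\ref{lem:cuts}(i).
\end{proof}

We now come to the main step.

\begin{proposition}\label{prop:count-ramsey}
If \Eloise wins none of the games $\LC{K}$, then \Abelard has a positional winning strategy in $\SC$.
\end{proposition}

\begin{proof}
Let $\tau$ be a map that associates a letter with each pair $(R,O)$, where $R\subseteq Q$ and $O$ is a skeleton over $X$. It is a positional strategy of \Abelard in $\SC$. It also induces the strategy $(R,w)\mapsto\tau(R,\sk(w))$ in every list game.

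We first show that for every $n$, some $\tau$ induces a winning strategy in $\LC{n}$. Let $K$ be given by Lemma~\ref{lem:ramsey}(i) for $X$, $n$ and the set of maps $2^Q\to\Sigma$. By Lemma~\ref{lem:parity} and Theorem~\ref{thm:pos}, \Abelard has a positional winning strategy $\sigma$ in $\LC{K}$, which we extend arbitrarily to $2^Q\times X^K$. Applying the lemma to $w\mapsto\sigma(\cdot,w)$, we get a rigid surjection $f:[K]\to[n]$ and a map $\tau$ such that
\[
\sigma(R,w\circ f)=\tau(R,\sk(w))\qquad\text{for all $R\subseteq Q$ and $w\in X^n$.}
\]
Consider a play of $\LC{n}$ with lists $(w_t)$ in which \Abelard follows $\tau$. The same letters and the lists $(w_t\circ f)$ form a play of $\LC{K}$ in which he follows $\sigma$. An index $j$ is continued in the second play exactly when $f(j)$ is continued in the first. Suppose that $i$ satisfies~\eqref{eq:win} in the first play, and let $i'=\min f^{-1}(i)$. As $f$ is rigid, it maps $[i']$ into $[i]$. So $i'$ satisfies~\eqref{eq:win} in the second play, which is impossible because $\sigma$ is winning. Hence $\tau$ wins $\LC{n}$.

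There are only finitely many maps $\tau$. We can therefore fix one that wins $\LC{n}$ for infinitely many $n$, and we claim that it wins $\SC$. Assume that it does not. The plays of $\SC$ that are consistent with $\tau$ and won by \Eloise then form a non-empty $\omega$-regular language, so one of them is ultimately periodic. Let $(O_t)$ be its skeletons. By Lemma~\ref{lem:cuts}(ii), some aligned sequence $\pi_1,\dots,\pi_{m-1}$ attains a closed cut. By~\eqref{eq:good}, there is a good thread $\pi_m$ below this cut, and $\pi_1,\dots,\pi_m$ is still aligned by~\eqref{eq:aligned}. Let $t_0$ be such that, for all $t\geq t_0$, these threads are defined and $\sk(\pi_1(t)\cdots\pi_m(t))$ is a prefix of $O_t$.

Choose $n\geq m+|X|$ such that $\tau$ wins $\LC{n}$. Define
\begin{equation}\label{eq:lists}
w_t=O_t\quad\text{for }t<t_0,\qquad\qquad w_t=\pi_1(t)\cdots\pi_m(t)\,O_t\quad\text{for }t\geq t_0,
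\end{equation}
and pad each $w_t$ to length $n$ by repeating its last letter. Then $\sk(w_t)=O_t$ for all $t$. So these lists, with the same letters as before, form a play of $\LC{n}$ in which \Abelard follows $\tau$. In this play the index $m$ satisfies~\eqref{eq:win}, a contradiction.
\end{proof}

Propositions~\ref{prop:count-sound}, \ref{prop:count-complete} and~\ref{prop:count-ramsey} form a cycle of implications, which gives the following characterisation.

\begin{theorem}\label{thm:count}
The following are equivalent: (a)~countably many resolvers of $\B$ cover $\Sigma^\omega$; (b)~\Eloise wins $\SC$; (c)~\Eloise wins $\LC{K}$ for some $K$. When they fail, \Abelard has a positional winning strategy in $\SC$.
\end{theorem}

\subsection{Deciding $\omega$-Explorability}

\begin{theorem}\label{thm:count-dec}
One can decide in exponential space whether a given parity automaton is $\omega$-explorable.
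\end{theorem}

\begin{proof}
Given $\A$, take $\B$ from Lemma~\ref{lem:all}. The skeletons on a set $R(u)$ have length at most $m$, for some $m$ polynomial in the size of $\A$. So the reachable part of the arena of $\SC$ has exponential size.

\Abelard wins a play if and only if there is a cut $c$ for which the following statement is \emph{false}: some thread below $c+1$ is, for infinitely many $t$, either final or of rank $c_t+1$. This statement is checked by a B\"uchi automaton with $O(m)$ states, which reads the play together with the cut and guesses the ranks of the thread. By complementing this automaton and projecting away the cut, we obtain a B\"uchi automaton $\mathcal W$ of exponential size for the plays won by \Abelard.

By Theorem~\ref{thm:count}, $\A$ fails to be $\omega$-explorable if and only if, for some positional strategy of \Abelard, all consistent plays belong to $L(\mathcal W)$. We enumerate these strategies, which have exponential size. For each one we test an inclusion between two B\"uchi automata of exponential size, which takes exponential space.
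\end{proof}

Condition~(c) of Theorem~\ref{thm:count} also says what a countable cover looks like. Call a map $h:\Sigma^*\to Q$ \defin{finite-state} if every set $h^{-1}(q)$ is a regular language. Such a map need not respect the transitions.

\begin{corollary}\label{cor:normal}
A parity automaton $\A$ is $\omega$-explorable if and only if there are finitely many finite-state maps $h_1,\dots,h_K$ with the following property: every $\alpha\in L(\A)$ has an accepting run $q_0q_1\cdots$ such that, for some $i$, one has $q_t=h_i(\alpha_{<t})$ for almost all $t$.
\end{corollary}

\begin{proof}
Suppose that $\A$ is $\omega$-explorable, and take $\B$ from Lemma~\ref{lem:all}. \Eloise wins some $\LC{K}$, and by Theorem~\ref{thm:pos} she does so positionally. The maps $h_i$ in the proof of Proposition~\ref{prop:count-sound} are then finite-state. For $\alpha\in L(\A)$, the accepting run found in that proof is a run of $\A$, because $\D$ rejects $\alpha$. Values of $h_i$ that are states of $\D$ can thus be replaced by a fixed state of $\A$.

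Conversely, for each $i$ and each finite run over a finite word, take a resolver that follows this run and then follows $h_i$ whenever it can. These countably many resolvers cover $L(\A)$.
\end{proof}

\section{The Case of Finitely Many Resolvers}\label{sec:fin}

In Section~\ref{sec:count} a candidate could jump to any reachable state, each time at the price of a new resolver. To get a finite family, the resolvers must be reused. We therefore add a second list, made of \emph{suppliers}. Suppliers never jump, and candidates may only use the states and transitions that the suppliers use.

\subsection{The List Games $\LF{N,K}$}

Let $N,K\geq1$. A position of $\LF{N,K}$ is a pair $(s,w)$, where $s\in Q^N$ is the list of \defin{suppliers} and $w\in X^K$ is a list on the set of states that occur in $s$. \Eloise starts by choosing a position $(s_0,w_0)$ with $s_0\in I^N$. In round $t$, \Abelard chooses a letter $a_t$, and \Eloise chooses a position $(s_{t+1},w_{t+1})$ such that
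\[
T_t=\{(s_t[j],s_{t+1}[j])\mid j\in[N]\}\ \subseteq\ \Delta_{a_t}.
\]
The index $i\in[K]$ is now \defin{continued} in round $t$ if $w_t[i]\to_{T_t}w_{t+1}[i]$. As before, \Eloise wins if some index satisfies~\eqref{eq:win}. The proof of Lemma~\ref{lem:parity} shows that this is a parity game.

\begin{proposition}\label{prop:fin-sound}
If \Eloise wins $\LF{N,K}$, then $NK$ resolvers cover $\Sigma^\omega$.
\end{proposition}

\begin{proof}
Fix a winning strategy, and let $(s_u,w_u)$ be the position that she plays after $u$. For each $i\in[K]$ we build $N$ resolvers $r_{i,1},\dots,r_{i,N}$ and a map $\gamma_i:\Sigma^*\to[N]$, which designates the \emph{carrier} of the $i$-th candidate. They will satisfy, for all $u$ and $a$:
\begin{enumerate}[(1)]
\item the list $r_{i,1}(u)\cdots r_{i,N}(u)$ is a permutation of $s_u$;
\item $r_{i,\gamma_i(u)}(u)$ is the state of $w_u[i]$;
\item if $i$ is continued in the round from $u$ to $ua$, then $\gamma_i(ua)=\gamma_i(u)$.
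\end{enumerate}
Let $r_{i,j}(\epsilon)=s_\epsilon[j]$. Since the state of $w_\epsilon[i]$ occurs in $s_\epsilon$, we can choose $\gamma_i(\epsilon)$ so that (2) holds.

Assume that everything is defined at $u$, and let $a\in\Sigma$. By (1), there is a bijection that matches each of the $N$ resolvers with a supplier in the same state. If $i$ is continued, some supplier makes the same step as the $i$-th candidate. By (2), this supplier is in the same state as the carrier at $u$. After a transposition, we may thus assume that it is matched with the carrier. We now move every resolver like the supplier it is matched with, which preserves (1). If $i$ is continued we keep the same carrier. Otherwise we choose as the carrier any resolver that is in the state of $w_{ua}[i]$, and one exists by (1). In both cases (2) and (3) hold.

Let $\alpha\in\Sigma^\omega$, and let $i$ satisfy~\eqref{eq:win} in the play on $\alpha$. By (3), the carrier of the $i$-th candidate is eventually constant along $\alpha$. By (2), this resolver accepts $\alpha$.
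\end{proof}

\subsection{The Skeleton Game $\SF$}

For a list $M$ over $Q\times Q$, let $\src(M)$ and $\tgt(M)$ be the lists of its first and second components. A position of $\SF$ is a pair $(P,O)$, where $P$ is a skeleton over $Q$ and $O$ is a skeleton of candidates on the set of states that occur in $P$. \Eloise starts by choosing a position $(P_0,O_0)$ in which $P_0$ contains only initial states. In round $t$, \Abelard chooses a letter $a_t$. \Eloise then chooses a skeleton $M_t$ over $\Delta_{a_t}$ and a position $(P_{t+1},O_{t+1})$ such that
\[
\sk(\src(M_t))=P_t\qquad\text{and}\qquad\sk(\tgt(M_t))=P_{t+1}.
\]
A play defines two ranked graphs.
\begin{itemize}
\item The \defin{supplier graph} has the skeletons $M_t$, with an edge from $(p,q)$ to $(p',q')$ when $q=p'$. Its threads correspond to the sequences of states $(q_t)_{t\geq t_0}$ such that $(q_t,q_{t+1})$ occurs in $M_t$ for all $t\geq t_0$.
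\item The \defin{candidate graph} has the skeletons $O_t$. Its edges at time $t$ are given by $\to_T$, where $T$ is the set of pairs that occur in $M_t$.
\end{itemize}
\Eloise wins the play if the candidate graph satisfies~\eqref{eq:good} and, in addition,
\begin{equation}\label{eq:full}
\text{every closed cut $c$ of the supplier graph has $c_t=|M_t|$ for almost all $t$.}
\end{equation}
Again the arena is finite and the winning condition is $\omega$-regular. Condition~\eqref{eq:full} is an ordered counterpart of the finite capacity condition of~\cite{BDGGG19}: it expresses, as far as an $\omega$-regular condition can, that finitely many suppliers are enough.

Say that a sequence of lists $(s_t)_{t\geq t_0}$ over $Q$, all of the same length $N$, \defin{realises the play from $t_0$} if for every $t\geq t_0$ the list of pairs $(s_t[j],s_{t+1}[j])_{j\in[N]}$ has skeleton $M_t$. By~\eqref{eq:sk}, this implies $\sk(s_t)=P_t$.

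\begin{lemma}\label{lem:realise}
Consider a play of $\SF$.
\begin{enumerate}[(i)]
\item If it is realised from $0$, then it satisfies~\eqref{eq:full}.
\item If it is ultimately periodic and satisfies~\eqref{eq:full}, then it is realised from $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $N$ indices give an aligned sequence of threads of the supplier graph, and this sequence attains the cut $(|M_t|)_{t\geq0}$. By Lemma~\ref{lem:cuts}(i), these finitely many threads are all below every closed cut, which gives~\eqref{eq:full}.

(ii) By Lemma~\ref{lem:cuts}(ii), some aligned sequence of threads attains a closed cut. By~\eqref{eq:full}, the list of their values at time $t$ has skeleton exactly $M_t$ for almost all $t$. So the play is realised from some $t_0$.

It remains to show that if $t_0>0$, then it is also realised from $t_0-1$. Let $(s_t)_{t\geq t_0}$ realise it from $t_0$. The lists $s_{t_0}$ and $\tgt(M_{t_0-1})$ both have skeleton $P_{t_0}$. By Lemma~\ref{lem:glue}, there are rigid surjections $f$ and $g$ with $s_{t_0}\circ f=\tgt(M_{t_0-1})\circ g$. Let $s'_{t_0-1}=\src(M_{t_0-1})\circ g$, and let $s'_t=s_t\circ f$ for $t\geq t_0$. The list of pairs at time $t_0-1$ is $M_{t_0-1}\circ g$. At each later time it is the previous list of pairs composed with $f$. Composing with a rigid surjection preserves skeletons, so $(s'_t)$ realises the play from $t_0-1$.
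\end{proof}

\begin{proposition}\label{prop:fin-complete}
If finitely many resolvers cover $\Sigma^\omega$, then \Eloise wins $\SF$.
\end{proposition}

\begin{proof}
Let $r_1,\dots,r_N$ be the resolvers. After $u$, \Eloise takes for $P$ the skeleton of $r_1(u)\cdots r_N(u)$. In the round from $u$ to $ua$, she takes for $M$ the skeleton of the list $(r_j(u),r_j(ua))_{j\in[N]}$. These choices are consistent by~\eqref{eq:sk}. Every resulting play is realised from $0$, so~\eqref{eq:full} holds by Lemma~\ref{lem:realise}(i).

She chooses the skeletons $O_t$ with a queue, exactly as in the proof of Proposition~\ref{prop:count-complete}. This is legal, since the state of each resolver occurs in $P_t$. The step made by each resolver occurs in $M_t$, so the sequences $\pi_j$ of that proof are threads of the candidate graph. Hence~\eqref{eq:good} holds for the same reason as there.
\end{proof}

\begin{proposition}\label{prop:fin-ramsey}
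If \Eloise wins none of the games $\LF{N,K}$, then \Abelard has a positional winning strategy in $\SF$.
\end{proposition}

\begin{proof}
A positional strategy $\tau$ of \Abelard in $\SF$ induces the strategy $(s,w)\mapsto\tau(\sk(s),\sk(w))$ in every list game. Fix $n$, and take $N$ and $K$ from Lemma~\ref{lem:ramsey}(ii) with $Y=Q$ and $C=\Sigma$. Let $\sigma$ be a positional winning strategy of \Abelard in $\LF{N,K}$, extended arbitrarily to $Q^N\times X^K$. The lemma gives rigid surjections $f$, $g$ and a map $\tau$ such that
\[
\sigma(s\circ f,w\circ g)=\tau(\sk(s),\sk(w))\qquad\text{for all $s\in Q^n$ and $w\in X^n$.}
\]
Consider a play $(s_t,w_t)$ of $\LF{n,n}$ in which \Abelard follows $\tau$. With the same letters, $(s_t\circ f,w_t\circ g)$ is a play of $\LF{N,K}$ in which he follows $\sigma$. The two plays have the same sets $T_t$, because $f$ is onto. So if $i$ satisfies~\eqref{eq:win} in the first play, then $\min g^{-1}(i)$ satisfies it in the second, which is impossible. Hence $\tau$ wins $\LF{n,n}$.

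As there are finitely many positional strategies in $\SF$, one of them, say $\tau$, wins $\LF{n,n}$ for infinitely many $n$. Assume that it does not win $\SF$. Then some ultimately periodic play consistent with $\tau$ is won by \Eloise. By Lemma~\ref{lem:realise}(ii), this play is realised from $0$ by a sequence $(s_t)$. By Lemma~\ref{lem:cuts}(ii) and~\eqref{eq:good}, its candidate graph has an aligned sequence $\pi_1,\dots,\pi_m$ with $\pi_m$ good, as in the proof of Proposition~\ref{prop:count-ramsey}. Define the lists $w_t$ by~\eqref{eq:lists}.

Choose $n$, at least $m+|X|$ and at least the length of the lists $s_t$, such that $\tau$ wins $\LF{n,n}$. Pad all the lists $s_t$ and $w_t$ to length $n$ by repeating their last letters. Then $\sk(s_t)=P_t$, $\sk(w_t)=O_t$, and $T_t$ is the set of pairs that occur in $M_t$. With the same letters, we thus get a play of $\LF{n,n}$ in which \Abelard follows $\tau$. In this play the index $m$ satisfies~\eqref{eq:win}, a contradiction.
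\end{proof}

Together, Propositions~\ref{prop:fin-sound}, \ref{prop:fin-complete} and~\ref{prop:fin-ramsey} give the analogue of Theorem~\ref{thm:count}.

\begin{theorem}\label{thm:fin}
The following are equivalent: (a)~finitely many resolvers of $\B$ cover $\Sigma^\omega$; (b)~\Eloise wins $\SF$; (c)~\Eloise wins $\LF{N,K}$ for some $N$ and $K$. When they fail, \Abelard has a positional winning strategy in $\SF$.
\end{theorem}

\subsection{Deciding Explorability}

\begin{theorem}\label{thm:fin-dec}
One can decide in exponential space whether a given parity automaton is explorable.
\end{theorem}

\begin{proof}
Take $\B$ from Lemma~\ref{lem:all}. After \Abelard has played $u$, the states of the current position belong to $R(u)$. So the skeletons $P_t$, $O_t$ and $M_t$ have polynomial length, and the reachable arena of $\SF$ has exponential size.

The plays that violate~\eqref{eq:good} are recognised by a B\"uchi automaton of exponential size, built as in the proof of Theorem~\ref{thm:count-dec}. A play violates~\eqref{eq:full} if and only if the supplier graph has a cut $c$ such that $c_t<|M_t|$ infinitely often and no thread below $c+1$ has rank $c_t+1$ infinitely often. The same construction applies to this condition. The union of the two automata recognises the plays won by \Abelard. By Theorem~\ref{thm:fin}, it remains to enumerate his positional strategies and to test one inclusion for each.
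\end{proof}

We end with two other readings of Theorems~\ref{thm:count} and~\ref{thm:fin}. In the \defin{population control problem with a parity objective}, $n$ agents start in the initial state of a parity automaton. In each round a controller, who sees the agents, chooses a letter, and an adversary moves every agent along a transition with this letter. The controller wins if the runs of all the agents are accepting. The problem solved in~\cite{BDGGG19} is the case where all the agents must reach a target.

In \defin{Church synthesis with several strategies}, we are given an $\omega$-regular specification $S\subseteq(\Sigma\times\Theta)^\omega$, where $\Theta$ is a finite output alphabet. We look for a family of strategies $\Sigma^+\to\Theta$ such that, on every input in $\Sigma^\omega$, at least one of them produces an output that satisfies $S$.

\begin{corollary}
The following problems are decidable.
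\begin{enumerate}[(i)]
\item Given a parity objective, does the controller win for every number $n$ of agents?
\item Given an $\omega$-regular specification, is it met by a finite (resp.\ countable) family of strategies?
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $\B$ be the given automaton with all colours increased by one. A winning strategy of the adversary with $n$ agents is the same thing as $n$ resolvers of $\B$ that cover $\Sigma^\omega$. The game with $n$ agents is $\omega$-regular, hence determined~\cite{BL69}. So the controller wins for every $n$ if and only if condition~(a) of Theorem~\ref{thm:fin} fails.

(ii) Take a deterministic parity automaton for $S$, and let $\B$ be obtained by erasing the output letters from its transitions. Every strategy induces a resolver of $\B$, and every resolver is induced by some strategy. The resolver accepts an input exactly when the strategy satisfies $S$ on it. So the two questions are conditions~(a) of Theorems~\ref{thm:fin} and~\ref{thm:count}.

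In all cases, it remains to solve an $\omega$-regular game on a finite arena.
\end{proof}

\end{document}
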